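# Smooth equation-of-state for the hard-disk fluid at a percolation transition

Claude

*Autonomous unpublished manuscript*

**The hard-disk pressure is proved to be infinitely differentiable near any activity at which the connection probability of the exclusion disks decays as a power of the distance, however small the exponent. A percolation critical point with a positive exponent therefore cannot be a thermodynamic transition of any finite order. It is also proved that, wherever hard-disk phases coexist, the exclusion disks percolate in all of them. Both results hold at every activity and in every dimension $d\ge2$.**

Beris and Woodcock [1] summed an extrapolation of ten virial coefficients into a closed expression for the compressibility factor $Z$. They traced its departure from simulated pressures back to about a quarter of close packing, where Hoover *et al.* [2] found that the free volume stops percolating. They argued that the fluid has a third-order transition there. Kratky [3] had raised the same question for spheres.

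Existing theorems do not decide it. The best explicit result, due to Göbel *et al.* [4], is that the pressure is analytic for activities $\lambda$ with $\pi\lambda\sigma^2<7.559$. Simulation puts the percolation transition inside this range, but percolation has been proved only for sufficiently large activity [5]. The disagreement-percolation criteria [6] concern a dominating Poisson process, not the clusters of the fluid. Here we relate those clusters directly to the thermodynamics, without locating their threshold.

Put $\sigma=1$, and let $X$ be the set of centres in a Gibbs state $\mu$ of activity $\lambda$. The exclusion disk of $x$ is the open ball $B(x,1)$, and the free volume is the complement of their union. A *path* is a sequence of centres with steps shorter than 2, that is, a chain of overlapping exclusion disks. Define

$$\theta(r)=\sup_z\ \mu\big(\text{a path joins }B(z,1)\text{ to the exterior of }B(z,r)\big).\tag{1}$$

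In the plane such paths are what prevent the free volume from encircling $z$, and their percolation threshold is identified with that of the free volume [7].

**Theorem.** *Let $d\ge2$, $\lambda>0$, and let $\mu$ be any Gibbs state at activity $\lambda$.*

*(a) If $\mu$ almost surely has no infinite path, it is the only Gibbs state at $\lambda$.*

*(b) Suppose that, for some $b>0$ and all large $r$,*

$$\theta(r)\le\exp[-(\log r)^b].\tag{2}$$

*Then, on an open interval of activities containing $\lambda$, the Gibbs state is unique, boundary effects decay exponentially, and the pressure is $C^\infty$. On the corresponding interval of densities, $Z$ is a $C^\infty$ function of $\rho$.*

Every power law $\theta(r)\le Cr^{-a}$ with $a>0$ satisfies (2). The exponent expected at a planar threshold is $a=5/48$ [8]. A thermodynamic singularity can thus occur only where $\theta$ fails to decay, or decays more slowly than every function in (2).

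The result has three limits. We do not prove (2) at the hard-disk threshold, so the exclusion of the transition proposed in [1] rests on that hypothesis. We obtain smoothness rather than analyticity. We also do not lengthen the explicit interval of [4].

We start from the exchange argument of van den Berg and Steif [9]. Let $X,X'$ be independent and Gibbs in a bounded region $\Lambda$, with possibly different boundary conditions. Join $x\in X$ to $x'\in X'$ when $|x-x'|<1$, and call the components *overlap clusters*. To *flip* a cluster is to exchange its points between $X$ and $X'$. This preserves both hard cores and the weight $\lambda^{|X|+|X'|}$. Given $X\cup X'$, the clusters contained in $\Lambda$ therefore choose their two possible assignments by independent fair coins. Flipping all of them shows that, for $V\subset\Lambda$,

$$\big\|\mathrm{law}(X\cap V)-\mathrm{law}(X'\cap V)\big\|_{TV}\le P(\text{an overlap cluster meets }V\text{ and }\Lambda^c).\tag{3}$$

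Two centres that overlap the same point of $X'$ are less than 2 apart. The part of an overlap cluster lying in $X$ is therefore connected by paths, whatever $X'$ is. Taking $X\sim\mu$ and letting $\Lambda$ grow proves (a).

The same observation bounds the probability of an overlap cluster of radius $r$ by about $\theta(r)^2$. That is far too weak when $a=5/48$. We improve it to faster than any power, using the following inequality (APPENDIX 1).

Let $\omega$ be a countable family of independent fair signs, and let $\omega^i$ be $\omega$ with sign $i$ reversed. Suppose an algorithm computes $F(\omega)\in\{0,1\}$ by querying signs one at a time, and stops almost surely. Then

$$P\big(F(\omega)\ne F(-\omega)\big)\le\sum_iP\big(F(\omega)\ne F(\omega^i),\ i\text{ is queried on input }-\omega\big).\tag{4}$$

This is an antipodal variant of the OSSS inequality [10]. We use it as Duminil-Copin, Raoufi and Tassion [11] use OSSS for monotone measures, together with local modifications in the manner of Aizenman and Grimmett [12]. Pairing configurations with their antipodes also underlies the correlation inequalities of [13]. The point here is that reversing every overlap cluster replaces $X$ by an *independent* replica, so no monotonicity or mixing is needed.

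Assume (2), with $b<1$ without loss of generality. Constants $c,C$ may change from line to line and do not depend on $n$ or $s$. For large $n$ set

$$M=\lceil(\log n)^2\rceil,\qquad k=M^6,\qquad m=\sqrt n .$$

Take the following independent objects:

- replicas $X,X_1,\dots,X_k$ of $\mu$, and a Poisson process $\Pi$ of intensity $\lambda$;
- a point $O$ with density proportional to $e^{-|x|}$;
- a Poisson process $G$ of intensity $h(x)=\min(1,e^{|x|-n})$;
- for a fixed tiling by cubes of diameter less than 1, a *mark* on each pair of cubes, which is on with probability $s\in[1/3,2/3]$.

From now on, "centre" means a point of $X$. A *link* is a pair of centres $x,x'$ with $|x-x'|<2$, and its *lens* is $B(x,1)\cap B(x',1)$. A link is *open* if the mark of its two cubes is on, or if its lens contains a point of $\Pi\cup X_1\cup\dots\cup X_k$. It is *$j$-wired* if its lens contains a point of $X_j$.

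Let $\mathcal S$ consist of $O$ and all centres joined by open links to a centre in $B(O,1)$. Define $\mathcal T$ in the same way from the points of $G$. Let $F$ be the event that $\mathcal S$ and $\mathcal T$ intersect, and put $f(s)=P(F)$. Given everything but the marks, $F$ depends on finitely many of them. Hence $f$ is absolutely continuous, and Russo's formula gives, for almost every $s$,

$$f'(s)\ge E\big[\#\{\text{closed links between }\mathcal S\text{ and }\mathcal T\};\,F^c\big].\tag{5}$$

Fix $R=1000$, $R_1=R+100d$ and $R_2=R_1+d$. For $z\in\mathbb Z^d$, let $N_z$ be the event that $F$ fails although both $\mathcal S$ and $\mathcal T$ meet $B(z,R_2)$. APPENDIX 3 shows that

$$\sum_zP(N_z)\le C\,(k^{2/3}f'+f)+Ce^{-cn}.\tag{6}$$

Let $A_z^j$ be the event that $X_j$ contains a sequence from $B(z,d+5)$ to the exterior of $B(z,m)$ whose steps are shorter than 2, except for at most two of length at most 10. Let $\hat A_z^j\subset A_z^j$ require in addition that the sequence end outside $B(z,m+5)$ and have at most one exceptional step, of length at most 3.

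To estimate these events, put $r_0=d+5$, $r_3=m$ and $\log r_i=(\log r_{i+1})^b/2d$ for $i=1,2$. Cut the sequence where it first reaches distances $r_1$, $r_2$ and $r_3$ from $z$. One of the three pieces has no exceptional step, so

$$P(A_z^j)\le C\sum_{i=0}^2r_i^d\,\theta(r_{i+1}/2)\le C\exp[-c(\log n)^{b^3}]\le\frac1{ek}.$$

The replicas are independent. The number $J_z$ of indices $j$ for which $A_z^j$ occurs therefore satisfies

$$P(J_z\ge M)\le e^{-M}.\tag{7}$$

Now fix $j$ and consider the overlap clusters of $(X,X_j)$, which are all finite. Call a cluster $D$ *pivotal* if $F$ fails but holds after $D$ is flipped. APPENDIX 4 assigns to each pivotal $D$ a site $z(D)\in\mathbb Z^d$ within distance $\sqrt d$ of $D$, in such a way that

$$E\,\#\{D:z(D)=z\}\le CP(N_z),\qquad E\big[\#\{D:z(D)=z\};\hat A_z^j\big]\le CP(N_z\cap A_z^j).\tag{8}$$

Condition on everything except the assignments $\omega$ of these clusters. Outside an event of probability $Ce^{-cn}$, we have $|O|<n/5$ and $G\cap B(0,3n/5)=\emptyset$. In that case $F(\omega)$ is computed by the following algorithm.

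1. Choose $t$ uniformly in $[n/4,n/2]$, and query every cluster with a point within 2 of the sphere $|x|=t$.
2. Keep querying clusters that have a point within distance less than 2 of a known path of centres starting within 2 of that sphere.

The algorithm stops because there is no infinite path. It determines $F$ because every path from $O$ to $G$ passes within 2 of the sphere, and a point of $X_j$ in a lens belongs to the same cluster as the ends of that link.

On input $-\omega$ the algorithm explores $X_j$. If $D$ is pivotal, then $D\cap X_j$ is nonempty, has a point within 1 of every point of $D$, and is connected by steps shorter than 2. So if $D$ is queried, $X_j$ runs from near $z(D)$ to within 3 of the sphere, with at most one exceptional step, of length below 3. Thus $\hat A^j_{z(D)}$ occurs unless $\big||z(D)|-t\big|\le m+8$, which has probability at most $Cm/n$.

Whether $D$ is queried does not depend on its own sign, so the two directions of a flip contribute equally to (4). Also, $F(-\omega)=1$ forces $A^j_{z_O}$, where $z_O$ is the site nearest $O$. Equations (4) and (8) now give

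$$P(F\setminus A^j_{z_O})\le C\sum_z\Big[P(N_z\cap A_z^j)+\frac mn\,P(N_z)\Big]+Ce^{-cn}.$$

Average over $j$ and use (7):

$$\Big(1-\frac Mk\Big)f\le C\Big(\frac Mk+\frac mn\Big)\sum_zP(N_z)+C\sum_z\min\big(P(N_z),e^{-M}\big)+Ce^{-M}.$$

For $|z|\ge3n$ we have $P(N_z)\le Ce^{-c|z|}$. Indeed, either $|O|>|z|/2$, or the unit neighbourhood of $\mathcal S$ has $h$-mass at least $c|z|$ and yet avoids $G$. The second sum is therefore at most $Cn^de^{-M}$. Inserting (6), with $M/k=M^{-5}$ and $k^{2/3}=M^4$, we obtain

$$f\le\frac CM\,f'+Cn^de^{-M}.\tag{9}$$

Since $f$ increases, either $f(1/3)\le2Cn^de^{-M}$, or $f'\ge Mf/2C$ throughout $[1/3,2/3]$. In both cases $f(1/3)\le Ce^{-cM}$.

Call a path a *$\Pi$-path* if each of its lenses contains a point of $\Pi$. Given such a path from $B(0,1)$ to the exterior of $B(0,n)$, the points $O$ and $G$ attach to its two ends with probability at least $c$. The choice of origin was arbitrary, so for every $z$

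$$P\big(\text{a }\Pi\text{-path joins }B(z,1)\text{ to the exterior of }B(z,n)\big)\le Ce^{-c(\log n)^2}.\tag{10}$$

The process $\Pi$ dominates any second replica. Overlap clusters are therefore small even when the exclusion disks are critical. APPENDIX 5 deduces (b) from (10).

This shows where the argument of [1] breaks down. The spare volume that fixes the chemical potential is $\langle v_s\rangle/V=\rho/\lambda$, and under (2) it is smooth. Percolation changes only how this volume is shared between bounded and unbounded cavities. The pressure discrepancy does not require a singularity either, since two smooth functions may share ten Taylor coefficients and still differ.

In three dimensions the theorem applies unchanged to the percolation of the exclusion spheres. The free volume there stops percolating at a different, higher density [7], which the theorem does not address.

**APPENDIX 1**: The antipodal inequality and three standard estimates

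Run the algorithm on a uniform input $x$. Let it make $\tau$ queries, and let $x^t$ be $x$ with its first $\min(t,\tau)$ queried signs reversed. The possible histories of these queries partition the cube into cylinders. The map $x\mapsto x^t$ sends each cylinder onto its negative, and the negatives also form a partition. So every $x^t$, and also $x^\tau$, is uniform.

The input $-x^t$ agrees with $x$ on that history, so the algorithm makes the same next move on both. In particular $F(-x^\tau)=F(x)$. The left side of (4) therefore equals

$$P\big(F(x^\tau)\ne F(x)\big)\le\sum_{t\ge0}P\big(t<\tau,\ F(x^t)\ne F(x^{t+1})\big).$$

With $\omega=x^t$, term $t$ is the probability that query $t+1$ on input $-\omega$ is a sign $i$ with $F(\omega)\ne F(\omega^i)$. Summing over $t$ proves (4).

We also use the following estimates, with $W$ a bounded set.

(i) Given the configuration outside $W$, a Gibbs state in $W$ is stochastically dominated by a Poisson process of intensity $\lambda$ [14]. In particular, $W$ is empty with conditional probability at least $e^{-\lambda|W|}$.

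(ii) Suppose every outcome in an event $E$ can be taken into $E'$ by deleting centres in $W$, inserting $\ell\le C$ centres in $W$ at any $\ell$-tuple from a set of volume at least $v$, and switching on marks near $W$. Then $P(E)\le Cv^{-1}P(E')$. This follows from the Georgii–Nguyen–Zessin equation [14],

$$E\sum_{\mathbf x\in X^\ell\text{ distinct}}g(\mathbf x,X\setminus\mathbf x)=\lambda^\ell\int E\big[g(\mathbf x,X);\ X\cup\mathbf x\text{ obeys the hard core}\big]\,d\mathbf x .$$

Deletion costs a factor $\sum_\ell(\lambda|W|)^\ell/\ell!$. Insertion costs $C/v$, because $W$ holds boundedly many centres. Each mark costs a factor of at most 3.

(iii) Let $g$ be $h$ or the density of $O$, so that $g(x)\le e^{|x-y|}g(y)$. The $g$-mass within a fixed distance of any set is then at most $C$ times the $g$-mass within distance 1 of it. To see this, take a maximal 2-separated subset.

**APPENDIX 2**: Joining two paths by a single thin link

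Let $R'\ge1000$ and $W=B(z,R'+10)$. Take two disjoint paths that start outside $W$ and stop at their first centre in $B(z,R')$. Suppose no link inside $W$ joins them. Name them $\gamma,\gamma'$ so that their last centres $u,w$ satisfy $|u-z|\le|w-z|=r$. Delete all other centres in $W$.

*Claim.* Let $0<\varepsilon\le1/2000$. One can insert boundedly many centres in $B(z,R')$, from a set of volume at least $c\varepsilon$, so that:

- the new centres and $u$ are connected by links among themselves;
- the only link from a new centre to an old centre outside $\gamma$ is a link $\{y,w\}$, where $y$ is new and $2-\varepsilon<|y-w|<2$.

The lens of $\{y,w\}$ then has volume at most $C\varepsilon^{3/2}$ and diameter below 1. It meets no other lens, since a third centre within 1 of it would be linked to both $y$ and $w$.

*Proof.* Write $p_t$ for the point at distance $t$ from $p$ in the direction of $z$. If $|q-z|\ge|p-z|$, Stewart's identity gives

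$$|q-p_t|^2\ge t^2+\Big(1-\frac t{|p-z|}\Big)|q-p|^2.\tag{A1}$$

Hence $w_2$ is farther than 2.2 from every old centre other than $u$ and $w$.

Put $\Delta=r-|u-z|\in[0,2)$. Let $\beta$ be $r$ times the distance between the unit vectors from $z$ towards $u$ and $w$. Points on these two rays, at radii $\varrho$ and $\varrho'$, have squared distance

$$(\varrho-\varrho')^2+\varrho\varrho'\beta^2/r^2.\tag{A2}$$

*Case $\beta<1.2$.* Insert only $w_2$. Since $|u-w|\ge2$, (A2) gives $\Delta>1.6$, and then $|u-w_2|^2<1.6$.

For a lower bound, let $q$ precede $u$ on $\gamma$. The side $qu$ is strictly the shortest in the triangle $quw$, so the angle $qwu$ is below $60^\circ$. Since $|q-z|\ge r$, the angle $qwz$ has cosine at most $|q-w|/2r<0.003$, so it exceeds $89.8^\circ$. The angle $uwz$ therefore exceeds $29.8^\circ$, and

$$|u-w_2|^2\ge8(1-\cos29.8^\circ)>1.05 .$$

*Case $\beta\ge1.2$.* Insert $w_2$, together with $w_{2+5i/4}$ and $u_{i(7-\Delta)/4}$ for $i=1,\dots,4$. Both chains end on the sphere of radius $r-7$ about $z$. Join their ends along the longer arc of a great circle, using equal chords of length between 1.4 and 1.6.

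All steps lie in $[1.25,1.75]$. By (A2), the two radial chains stay more than 1.19 apart, so the hard core holds with a margin. By (A1), the points $u_t$ have squared distance above 5.5 from $\gamma'$. The remaining new points other than $w_2$ have radius at most $r-3.25$, so they too are not linked to $\gamma'$.

In both cases these properties survive displacing each new point by up to $10^{-3}$. Choose the displaced copy $y$ of $w_2$ in the shell $2-\varepsilon<|y-w|<2$. The admissible choices have volume at least $c\varepsilon$. ∎

**APPENDIX 3**: Derivation of equation (6)

Say that a point is *near* $z$ if it lies within $R_2+20$ of $z$. We split $N_z$ into three cases.

*A point of $G$ is near $z$.* That point lies within a bounded distance of $O$ or of a centre of $\mathcal S$. The first possibility contributes $Ce^{-cn}$ in total. For the second, condition on everything but $G$, and let $H$ be the $h$-mass within distance 1 of the centres of $\mathcal S$. By (iii), the expected number of such points on $F^c$ is at most $CHe^{-H}\le C(1-e^{-H})$. This has mean $Cf$, and each point is near boundedly many sites.

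*The point $O$ is near $z$, but no point of $G$ is.* Then $O$ lies within a bounded distance of a centre of $\mathcal T$. Since $\mathcal T$ is independent of $O$, (iii) bounds the total contribution by $Cf$.

*Neither is near $z$.* Take open paths from $O$ and from $G$, each stopped on entering $B(z,R_2)$, and put $W=B(z,R_2+10)$. If a link in $W$ joins them, it is a closed link between $\mathcal S$ and $\mathcal T$.

Otherwise apply APPENDIX 2 with $\varepsilon=k^{-2/3}$, and switch on the marks of all new links except $\{y,w\}$. By (ii), at a cost $Ck^{2/3}$ we obtain a link in $W$ whose state decides $F$, and whose lens has volume at most $C/k$ and meets no other lens.

These properties depend neither on the mark of that link nor on the contents of its lens. By (i), the link is closed with conditional probability at least $\frac13e^{-C\lambda(k+1)/k}\ge c$. Summing over $z$ and using (5) bounds this case by $Ck^{2/3}f'$, which proves (6).

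**APPENDIX 4**: Derivation of equation (8)

Boundedly many clusters come within $\sqrt d$ of a given site. It therefore suffices to bound the probability that some pivotal $D$ has $z(D)=z$.

Flipping $D$ does not affect links between centres outside $D$. So after the flip there is an open path from $O$ to $G$ that passes through $D$. Let $a$ and $a'$ be its first and last points in $D$. Before the flip, $\mathcal S$ comes within 2 of $a$, and $\mathcal T$ comes within 2 of $a'$.

If some point of $D$ is within $R_1$ of both $\mathcal S$ and $\mathcal T$, let $z(D)$ be the site nearest that point. Then $N_{z(D)}$ holds, and nothing more is needed.

Otherwise let $z=z(D)$ be the site nearest $a'$, and $z_1$ the site nearest $a$. Now $\mathcal T$ avoids $B(a,R_1)$, and $|a-a'|>R_1-2$. The set $D\cap X$ is connected by $j$-wired links and has centres within 1 of both $a$ and $a'$. It therefore lies in neither $\mathcal S$ nor $\mathcal T$.

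Suppose first that $|O-z_1|\le R+20$. Moving $O$ anywhere within 1 of a centre of $D$ that overlaps $a$ produces $N_z$, and leaves $X_j$ unchanged. By (iii), this case satisfies both bounds in (8).

Suppose next that $|O-z_1|>R+20$, and put $W=B(z_1,R+10)$. Take an open path from $O$, and a $j$-wired path from a centre $x\in D$ that overlaps $a'$. Stop both on entering $B(z_1,R)$.

- If a link $e$ in $W$ joins the two paths, it is closed and hence not $j$-wired. Switch its mark on.
- Otherwise apply APPENDIX 2 with $\varepsilon=1/2000$. Switch on the marks of all new links, including $e=\{y,w\}$, and then empty the lens of $e$ of points of $X_j$.

By (ii) and (i), either operation costs only a constant factor. Emptying the lens affects no other link. It removes at most one point of $X_j$, lying outside $B(z,d+5)$, so if $\hat A^j_z$ held before, $A_z^j$ holds afterwards. The set $\mathcal T$ is unchanged, and $F$ still fails.

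We have thus reached the following event $I(z_1,z)$. The event $N_z$ holds, and there are a centre $x\in\mathcal S$ within $1+\sqrt d$ of $z$ and an open link $e$ in $W$ such that:

1. $e$ is not $j$-wired;
2. every open path from $O$ to $x$ uses $e$;
3. $x$ is joined to an end of $e$ by open links, each of which is $j$-wired or lies in $W$.

For a given $x$, two sites $z_1$ with disjoint balls $W$ cannot both qualify. Suppose they did, with links $e$ and $e'$, and that $e$ comes first on a self-avoiding open path from $O$ to $x$. Follow that path to $e$, and then follow the path in property 3 to $x$. This route avoids $e'$, because $e'$ is neither $j$-wired nor in the ball containing $e$. That contradicts property 2 for $e'$.

There are boundedly many choices of $x$. Hence $\sum_{z_1}\mathbf 1_{I(z_1,z)}\le C\,\mathbf 1_{N_z}$, and summing over $z_1$ proves (8).

**APPENDIX 5**: Derivation of part (b) from equation (10)

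Let $X^\tau$ be Gibbs in $\Lambda=B(z,3L)$ with boundary condition $\tau$, and independent of $X\sim\mu$. By (i), we may take $X^\tau\cap\Lambda\subset\Pi$. Equations (3) and (10) then show that the laws of $X^\tau$ and $X$ in $B(z,2L)$ differ by at most

$$\eta_L=CL^de^{-c(\log L)^2},$$

uniformly in $z$ and $\tau$. This tends to zero as $L\to\infty$.

For two independent replicas, call $z$ *bad* if a chain of overlapping points inside $B(z,2L)$ runs from $B(z,L)$ to the exterior of $B(z,3L/2)$. For two replicas of $\mu$ this has probability at most $\eta_L$, again by (10). For any two boundary conditions on $\Lambda$, its probability is therefore at most $3\eta_L$.

At fixed $L$, the finite-volume laws are continuous in the activity, uniformly in $\tau$. The bound $4\eta_L$ therefore holds on an open interval $I$ containing $\lambda$.

Place sites on a cubic lattice of spacing $L/\sqrt d$. Let $V$ be a union of $q$ lattice cells, and let both replicas be Gibbs within distance $r$ of $V$. An overlap cluster reaching distance $r$ from $V$ produces a self-avoiding lattice path of $\ell\ge cr/L-C$ bad sites, with diagonal steps allowed. This path can be stopped early enough that all its balls $B(z,3L)$ lie within distance $r$ of $V$.

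A fraction $c_d>0$ of these balls are disjoint, and there are at most $Cq\,3^{d\ell}$ such paths. Fix $L$ so large that $3^d(4\eta_L)^{c_d}<1/2$. By (3), at every activity in $I$,

$$\text{any two boundary conditions at distance }r\text{ give laws in }V\text{ that differ by at most }Cq\,e^{-cr}.\tag{A3}$$

This proves uniqueness and the exponential decay of boundary effects. The argument is local, so (A3) also holds on large tori tiled by the lattice cells.

On such a torus, the $q$-th derivative of the logarithm of the partition function with respect to $\log\lambda$ is a sum of joint cumulants of $q$ cell occupation numbers. These variables are bounded. If their cells span a distance $r$, they split into two groups at least $r/q-C$ apart. By (A3), their joint law is within $C_qe^{-cr/q}$ of a law under which the two groups are independent, and for that law the cumulant vanishes.

Each derivative of the finite-volume pressure is therefore bounded on $I$, uniformly in the volume. By the Arzelà–Ascoli theorem, the limiting pressure is $C^\infty$ on $I$.

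Finally, Ginibre's bound $\operatorname{Var}N\ge\langle N\rangle/(1+\lambda|B(0,1)|)$ [15] gives $d\rho/d\lambda>0$. Hence $Z$ is a $C^\infty$ function of $\rho$. ∎
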